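# All closed-form travelling waves in a parabolic law medium with fourth order dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu refuted a soliton solution proposed by Biswas and Milovic for the fourth order dispersive cubic-quintic nonlinear Schrödinger equation, and obtained five exact solutions by ansatz. We determine every regular travelling wave of this equation whose intensity is a meromorphic or algebroid function, with no assumption on the phase or the velocity. Apart from plane waves there are exactly five families. They include moving periodic waves and three types of periodic waves with chirp exponent $\sqrt5$. In particular, no moving bright soliton has a closed form in this sense.

## 1. Analysis of the known solutions

Short pulses in a parabolic law medium are described by
$$
iq_t+aq_{xx}-bq_{xxxx}+c(|q|^2+d|q|^4)q=0, \tag{1}
$$
where the coefficients are real and $bcd\ne0$. Xu [2] showed that the moving bright soliton of Ref. [1] does not satisfy Eq.(1). She or he then constructed a moving grey soliton and standing sn, cn, tanh and sech waves.

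Other special solutions are known. Black solitons appear in Ref. [3] and a chirped bright soliton in Ref. [4]. Maruno, Ankiewicz and Akhmediev [5] found chirped bright and dark solitons of a more general equation and noted the exponent $\sqrt5$. Triki and Kruglov [6] listed periodic waves with a real envelope. The strongest completeness result we know is that of Wu [7], who found all meromorphic solutions of the scalar stationary equation. This covers real standing envelopes, but not moving or chirped waves.

We consider all travelling waves
$$
q=U(\xi)e^{i\omega t},\qquad \xi=x-vt,
$$
with $U$ complex and smooth on $\mathbb R$. Any carrier $e^{ikx}$ is absorbed in $U$ and $\omega$. We say that the wave has *closed form* if $|U|^2$ is algebroid, that is, satisfies a nonzero polynomial equation whose coefficients are entire functions of $\xi$. This includes every algebraic expression in rational, exponential and elliptic functions.

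**Theorem.** *Up to translation, a constant phase and the reflection $U(\xi)\to\overline{U(-\xi)}$, the closed-form travelling waves of Eq.(1) are the plane waves and the following families of Section 2:*

- *family I, if $bcd>0$;*
- *families II, III, IV and V, if $bcd<0$.*

The proof adapts Eremenko's finiteness argument [8], as developed for Ginzburg–Landau equations by Conte, Musette, Ng and Wu [9]. The use of first integrals to fix free Laurent coefficients follows Ref. [10], and the use of residue sums follows Hone [11].

Put
$$
A=-\frac ab,\quad C=\frac\omega b,\quad \kappa=\frac{cd}b,\quad g=\frac1{2d},\quad \beta=\frac{v}{72\sqrt5\,b},\quad s=i\sqrt5,
$$
$$
V=\bar U,\qquad M=UV,\qquad N=\frac{U'V-UV'}{2s},\qquad E=U'V'.
$$
If $U=\sqrt M e^{i\phi}$, then $\phi'=\sqrt5N/M$. Eq.(1) becomes
$$
U''''+AU''+72s\beta U'+CU=\kappa(M^2+2gM)U, \tag{2}
$$
and $V$ satisfies the same equation with $-s$ in place of $s$. There are two first integrals,
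$$
J=N''-\frac{U''V'-U'V''}{s}+AN+36\beta M,\qquad
H=E''-3U''V''+AE+CM-\kappa\Big(\frac{M^3}3+gM^2\Big).
$$
We therefore have
$$
4ME=M'^2+20N^2, \tag{3a}
$$
$$
M(N''+AN+36\beta M-J)=M'N'-(M''-2E)N, \tag{3b}
$$
$$
3M''''-10E''+A(3M''-4E)-2160\beta N+8CM=\tfrac{20}3\kappa M^3+14\kappa gM^2+2H. \tag{3c}
$$
Eq.(3a) is an identity, and Eq.(3b) is the integral $J$. Eq.(3c) follows by eliminating $U''V''$ between $H$ and the real part of $V$ times Eq.(2).

Conversely, suppose that Eqs.(3) hold, and let $U\Delta$ be the difference of the two sides of Eq.(2). Eq.(3b) makes $\Delta$ real, and Eq.(3c) gives $3(M\Delta)'+M'\Delta=0$. Hence $\Delta=\mathrm{const}\cdot M^{-4/3}$. If $M$ and $N$ extend meromorphically and $M$ has a double pole, the constant must vanish, and Eq.(2) holds.

## 2. A series of exact solutions for Eq.(1)

### 2.1 Waves generated by the cubic equation

Let $U''=(2\sigma M-S_1)U$ with real $\sigma$ and $S_1$. Then $N$ and $I=E-\sigma M^2+S_1M$ are constant, and $M'U'=2EU+2sNU'$. Differentiating twice gives
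$$
U''''=(24\sigma^2M^2-20\sigma S_1M+12\sigma I+S_1^2)U+8s\sigma NU'.
$$
Thus Eq.(2) holds when
$$
24\sigma^2=\kappa,\quad 10S_1=A-24\sigma g,\quad \sigma N=-9\beta,\quad C=AS_1-S_1^2-12\sigma I. \tag{4}
$$
By Eq.(3a), $\rho=\sigma M$ satisfies $\rho'^2=4(\rho^3-S_1\rho^2+\sigma I\rho-405\beta^2)$. Its bounded nonconstant solutions give the first family.

**Family I** ($bcd>0$). Take $\sigma=\pm\sqrt{\kappa/24}$ and $\rho_1<\rho_2\le\rho_3$ with sum $S_1=(A-24\sigma g)/10$. Require $\rho_1\ge0$ if $\sigma>0$, and $\rho_2\le0\le\rho_3$ if $\sigma<0$. Then
$$
\sigma|U|^2=\rho=\rho_1+(\rho_2-\rho_1)\,\mathrm{sn}^2(\sqrt{\rho_3-\rho_1}\,\xi,k),\qquad k^2=\frac{\rho_2-\rho_1}{\rho_3-\rho_1},\qquad \phi'=-\frac v{8b\rho},
$$
$$
v^2=64b^2\rho_1\rho_2\rho_3,\qquad C=AS_1-S_1^2-12(\rho_1\rho_2+\rho_1\rho_3+\rho_2\rho_3).
$$

Here and below, $\sqrt M$ is continued analytically through the zeros of $M$. All five solutions of Ref. [2] lie on the boundary of this two-parameter family, where $\rho_2=\rho_3$ or $v=0$.

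### 2.2 Real waves

For $W=\mathrm{sn}+\mathrm{cn}$ we have $W^3=3W-2(\mathrm{sn}^3+\mathrm{cn}^3)$ and $W^5=5W-4(\mathrm{sn}^5+\mathrm{cn}^5)$. The differential equations of sn and cn then give
$$
W''''+5(2-k^2)W''+9(1-k^2+k^4)W=15k^4W^3-6k^4W^5. \tag{5}
$$

**Family II** ($bcd<0$, $d<0$, $v=0$).
$$
U=\sqrt{-\tfrac2{5d}}\;(\mathrm{sn}+\mathrm{cn})(\ell\xi,k),\qquad
\ell^4k^4=-\frac{2c}{75bd},\quad 5\ell^2(2-k^2)=A,\quad C=9\ell^4(1-k^2+k^4),
$$
where $\ell>0$ and $k>0$. Values $k>1$ are allowed.

These waves are real, so they fall under Wu's theorem [7], and we claim no novelty for them.

### 2.3 Chirped waves

We now take
$$
M=m(y^2-\gamma),\quad N=m\big(y^3+(\lambda-\gamma)y+\beta\big),\quad y'^2=y^4+py^2-4\beta y+r, \tag{6}
$$
with $y$ real, bounded and nonconstant, and with $E$ a polynomial in $y$. Eq.(3a) gives
$$
E=m\big(6y^4+(p+10\lambda-4\gamma)y^2+6\beta y+e\big),\qquad e=r+p\gamma+\gamma^2+5\lambda^2.
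$$
We equate the powers of $y$ in Eqs.(3). Two of the resulting equations only define $J$ and $H$. The others are equivalent to
$$
\begin{gathered}
\kappa m^2=-126,\qquad A=26\lambda-2\gamma-5p,\qquad 14g/m=5p+6\lambda+18\gamma,\\
C=4p^2+63r+150p\gamma+257\gamma^2+134\gamma\lambda+131\lambda^2,
\end{gathered} \tag{7}
$$
together with
$$
\begin{gathered}
\beta(5\lambda-2\gamma)=0,\qquad \beta(p-14\lambda+10\gamma)=0,\qquad 5\beta^2+\gamma e=0,\\
12\beta^2+(2\gamma+\lambda)e=0,\qquad 2(\gamma^2+7\gamma\lambda+\lambda^2)+p(\gamma+2\lambda)=0.
\end{gathered} \tag{8}
$$

Suppose first that $\beta=0$. Then $y=\ell k\,\mathrm{sn}(\ell\xi,k)$ with $0<k\le1$, so $p=-\ell^2(1+k^2)$ and $r=\ell^4k^2$. If $\gamma=0$, then $e>0$, and Eqs.(8) force $\lambda=0$.

**Family III** ($ab<0$, $d<0$, $bc/(a^2d)=-18/7$, $v=0$). For every $0<k\le1$,
$$
U=\sqrt{\frac{-7k^2}{5d(1+k^2)}}\;\mathrm{sn}(\ell\xi,k)\,\big[\mathrm{dn}(\ell\xi,k)+k\,\mathrm{cn}(\ell\xi,k)\big]^{-i\sqrt5},
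$$
with $5\ell^2(1+k^2)=A$ and $C=\ell^4(4+71k^2+4k^4)$.

If $\gamma\ne0$, then $e=0$, that is, $(\gamma-\ell^2k^2)(\gamma-\ell^2)=-5\lambda^2$. Hence $\ell^2k^2\le\gamma\le\ell^2$ and $m<0$. Put $\lambda=\varepsilon\gamma$. The last of Eqs.(8) determines $p$, and $e=0$ determines $r$. The only remaining restriction is $r>0$.

**Family IV** ($bcd<0$, $v=0$). Let $m=-\sqrt{-126/\kappa}$ and $\varepsilon_\pm=(-13\pm\sqrt{129})/20$. Suppose that $\gamma>0$ and $\varepsilon\in(\varepsilon_-,-\frac12)\cup(\varepsilon_+,1)$ satisfy
$$
A=\gamma\,\frac{8+92\varepsilon+62\varepsilon^2}{1+2\varepsilon},\qquad \frac{7g}m=\gamma\,\frac{4-14\varepsilon+\varepsilon^2}{1+2\varepsilon}.
$$
Define $\ell>0$ and $0<k\le1$ by
$$
\ell^2(1+k^2)=2\gamma\,\frac{1+7\varepsilon+\varepsilon^2}{1+2\varepsilon},\qquad
\ell^4k^2=\gamma^2\,\frac{(1-\varepsilon)(1+13\varepsilon+10\varepsilon^2)}{1+2\varepsilon}.
$$
With $y=\ell k\,\mathrm{sn}(\ell\xi,k)$ and $C$ given by Eq.(7),
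$$
|U|^2=|m|(\gamma-y^2),\qquad \phi'=\sqrt5\,y\Big(1-\frac{\varepsilon\gamma}{\gamma-y^2}\Big).
$$

This family exists on an open set of coefficients. At $\varepsilon=0$ it degenerates to the known chirped soliton $\mathrm{sech}^{1-i\sqrt5}$.

Finally let $\beta\ne0$. Eqs.(8) give $(\gamma,\lambda,p)=(5h,2h,-22h)$ with $h\ne0$, and
$$
y'^2=(y^2-5h)(y^2-13h)-(2hy+\beta)^2/h .
$$
For $h<0$ the right side is positive, and there is no bounded solution. For $h=\ell^2$ put $y=\ell Y(\ell\xi)$ and $\beta=2\ell^3\eta$. Then
$$
Y'^2=(Y^2-5)(Y^2-13)-4(Y+\eta)^2. \tag{9}
$$
The quartic is negative for $5<Y^2<13$, and has exactly one root on each of the half-lines $Y^2\ge13$. A bounded nonconstant solution therefore lies in $Y^2\le5$. It exists exactly when
$$
|\eta|<\eta_*=\max_{Y^2\le5}\Big(Y+\tfrac12\sqrt{(5-Y^2)(13-Y^2)}\Big).
$$
The four roots are then distinct, so the solution is periodic.

**Family V** ($ab<0$, $d>0$, $bc/(a^2d)=-18/2527$). Let $152\ell^2=A$ and $0<|\eta|<\eta_*$, and let $Y=Y(\ell\xi)$ be the periodic solution of Eq.(9). Then
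$$
|U|^2=\frac7{8d}(5-Y^2),\qquad \phi'=\sqrt5\,\ell\Big(Y-\frac{2(Y+\eta)}{5-Y^2}\Big),
$$
$$
v=144\sqrt5\,b\ell^3\eta,\qquad C=-\ell^4(2180+252\eta^2).
$$

To our knowledge, the moving periodic waves of family I and the periodic waves of families III–V are new.

## 3. Singularities of the closed-form waves

If $M$ is constant and nonzero, Eq.(2) is linear with constant coefficients. Then $U$ is an exponential polynomial of constant modulus, hence a plane wave. From now on $M$ is algebroid and nonconstant. We write $z$ for the complex variable, centred at the point under study.

**Lemma 1.** *$M$, $N$ and $E$ are meromorphic in $\mathbb C$, with poles only at those of $M$. At each pole $M\sim mz^{-2}$, and one of the following holds:*

- *$P$: $\kappa m^2=24$ and $U\sim\mathrm{const}\cdot z^{-1}$;*
- *$Q^\pm$: $\kappa m^2=-126$, $U\sim\mathrm{const}\cdot z^{-1\pm s}$ and $N\sim\pm mz^{-3}$.*

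*Proof.* Put $L=M'/(2M)$ and $\theta=sN/M$, so that $U'/U=L+\theta$ and $V'/V=L-\theta$. Eq.(3b) becomes
$$
2\theta^3+\theta''+2L\theta'+(4L'+2L^2+A)\theta=s(J/M-36\beta). \tag{10}
$$
Use this to remove $\theta''$ from the real part of Eq.(2) divided by $U$, and from $H/M$. The results have the form
$$
3\theta'^2-7\theta^4+\dots=0,\qquad \theta'^2+\theta^4+\dots=0 .
$$
The dots contain only monomials $\theta^i\theta'^j$ with $i+2j\le3$. Their coefficients lie in the field $\mathcal F$ generated by $M$ and its derivatives. Hence $\mathcal F[\theta,\theta']$ has finite dimension over $\mathcal F$, and $\theta$ is algebraic over $\mathcal F$. So every branch of $M$ and $\theta$ has a Puiseux expansion at every point.

Where $M$ is bounded, $U$ and $V$ solve linear equations with bounded coefficients. They and their first three derivatives have limits, so they are holomorphic by Cauchy's theorem for the nonlinear system.

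Let $M\sim mz^{-2h}$ with $h>0$. If $\theta$ grew faster than $1/z$, the term $2\theta^3$ in Eq.(10) could not be balanced. Thus $U$ and $V$ are $z^{\alpha_\pm}$ times nonvanishing Puiseux series, where $\alpha_\pm=-h\pm\theta_0$. Put $\Pi(\alpha)=\alpha(\alpha-1)(\alpha-2)(\alpha-3)$. Eq.(2) excludes $h>1$. For $h<1$ it gives $\Pi(\alpha_\pm)=0$, which contradicts $\alpha_++\alpha_-<0$. Therefore $h=1$ and
$$
\Pi(-1+\theta_0)=\Pi(-1-\theta_0)=F:=\kappa m^2 .
$$
This gives $\theta_0=0$, $F=24$, or $\theta_0=\pm s$, $F=-126$.

The least nonintegral exponent $j$ in the two Puiseux series would have to annul
$$
(\Pi(\alpha_++j)-3F)(\Pi(\alpha_-+j)-3F)-4F^2 .
$$
With $w=j(j-5)$, this expression equals $w(w-6)D$, where
$$
D=(w+10)(w+16)\ \text{ at }P,\qquad D=w^2+46w+1680\ \text{ at }Q^\pm .
$$
Its only real zeros are $j=-1,0,5,6$. So no branching occurs, and the monodromy theorem completes the proof. ∎

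The *type* of a pole is its letter together with the value of $m$. There are six types. Write
$$
M=m\sum M_jz^{j-2},\qquad N=m\sum N_jz^{j-3},\qquad E=m\sum E_jz^{j-4}.
$$
For $j\ge1$, Eqs.(3) are linear in $(M_j,N_j,E_j)$. Up to a factor $\pm4$, the determinant is
$$
(j+1)(3j-20)D. \tag{11}
$$
It never vanishes, and $M_1=N_1=E_1=0$. Hence *for given $J$ and $H$, the type determines the Laurent series*. This has two consequences.

First, poles of the same type differ by an element of the discrete group $\Lambda$ of common periods of $M$ and $N$.

Second, Eqs.(3) are invariant under $z\to-z$. So $M,N,E$ are even about every pole $P$. They are also even about the midpoint of poles $Q^+$ and $Q^-$ that have the same $m$. Each such reflection exchanges $Q^+$ and $Q^-$.

Let $\mathcal X$ be the compactification of $\mathbb C/\Lambda$. It is a torus, or a sphere with one or two added points.

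**Lemma 2.** *$M,N,E$ are meromorphic on $\mathcal X$ and finite at the added points.*

*Proof.* We may assume that $\Lambda$ has rank at most one. Let $\Theta$ be $1$ plus the sum of the moduli of $M^{(i)}/M$ and $\theta^{(i)}/\theta$ for $1\le i\le4$. The terms in $\theta$ are omitted if $\theta\equiv0$. Where $|M|\ge1$, Eq.(10) bounds $|\theta|$ by a constant times a power of $\Theta$. Eq.(2) then bounds $|M|$ in the same way.

We use Nevanlinna theory [12], with all estimates holding outside a set of $r$ of finite measure. Since $\theta$ is algebraic over $\mathcal F$, we have $T(r,\theta)=O(T(r,M))$. By the lemma on the logarithmic derivative, the proximity function of $M$ is $O(\log(rT(r,M)))$. The poles lie in at most six cosets of $\Lambda$, so their counting function is $O(r)$. Hence the proximity function is $O(\log r)$.

Subtract from $M$ one term $m\ell^2\sinh^{-2}\ell(z-z_0)$ for each coset if $\Lambda=(i\pi/\ell)\mathbb Z$, or one term $m(z-z_0)^{-2}$ for each pole if $\Lambda=0$. The remainder is entire with characteristic $O(\log r)$, hence a polynomial. In the periodic case it is constant.

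Thus $M$ is meromorphic on $\mathcal X$. So is $\theta$, which is single-valued and algebraic over $\mathcal F$. It follows that $\Theta$, and therefore $M$, is bounded near the added points. There Eq.(10) gives $|\theta|^3=O(1+|M|^{-1})$, which bounds $N=M\theta/s$ and $E=M(L^2-\theta^2)$. ∎

In particular, $M$ has a pole and is bounded on $\mathbb R$. If $\mathcal X$ is a torus, then $Q^+$ and $Q^-$ occur equally often, because the residues of $U'/U$ sum to zero.

**Lemma 3.** *Up to reflection, the poles on $\mathcal X$ form one of the following patterns.*

*For $\kappa>0$:*

- *(i) one pole $P$;*
- *(ii) both poles $Q^+$, or all four poles $Q^\pm$;*
- *(iii) one pole $P$ and all four poles $Q^\pm$.*

*For $\kappa<0$:*

- *(iv) both poles $P$;*
- *(v) one pole $Q^+$, alone or with the pole $Q^-$ that has the same $m$.*

*Proof.* Complex conjugation preserves $P$, $Q^+$ and $Q^-$, and replaces $m$ by $\bar m$. So poles with imaginary $m$ occur in pairs $\pm m$.

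If a pole $z_0$ has real $m$, then $z_0-\bar z_0\in\Lambda$. Let $2i\tau$ generate $\Lambda\cap i\mathbb R$. There are no real poles, so modulo $\Lambda$ all poles with real $m$ lie on the line $\mathrm{Im}\,z=\tau$. On this line $M$ and $N$ are real. Between consecutive poles we therefore have $V=\mathrm{const}\cdot\bar U$, and $M$ keeps its sign. Hence all real values of $m$ coincide.

It remains to exclude the coexistence of $P$ and $Q$ when $\kappa<0$. The two poles $P$ may be taken as $z_0$ and $\bar z_0$. Evenness about both gives $2(z_0-\bar z_0)\in\Lambda$, while $z_0-\bar z_0\notin\Lambda$. Thus $2\,\mathrm{Im}\,z_0$ is an odd multiple of $\tau$. Reflection in $z_0$ would then carry a pole $Q$ onto the real axis modulo $\Lambda$, which is impossible. ∎

## 4. Exclusion of patterns (ii) and (iii) by using residue sums

Multiplying $M,N,E,g,J,H$ by a complex constant, we normalize $\kappa=-126$. Then $m=\pm1$ at $Q^\pm$, and $m=\nu$ at $P$, where $21\nu^2=-4$. Recall that $g\ne0$, and put $G=g/m$.

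By Lemma 2, the residues of each of
$$
MN',\qquad ME',\qquad M''N',\qquad M^3N',\qquad M'^2N',\qquad MM''N'
$$
sum to zero over $\mathcal X$. By reflection, the residue at $Q^-$ equals that at $Q^+$ with the same $m$. Denote the first three residues by $m^2R_5$, $m^2R_6$ and $m^2R_7$.

At $Q^+$, Eqs.(3) give successively
$$
u:=M_2=\frac A{80}-\frac{91G}{120},\qquad n:=N_2=\frac A{20}-\frac{7G}{10},\qquad E_2=10n-6u,
$$
$$
M_3=\beta,\qquad N_3=\tfrac52\beta,\qquad E_3=18\beta,
$$
$$
\begin{gathered}
315M_4=130n^2-387un+513u^2-C,\qquad 6N_4=9M_4-n^2+9un-9u^2,\\
E_4=7M_4+\tfrac{10}3n^2+5un-9u^2,
\end{gathered} \tag{12}
$$
$$
M_5=\beta\big(n-\tfrac27u\big),\qquad N_5=\tfrac12R_5+\beta\big(2n-\tfrac37u\big),\qquad E_5=5R_5+\beta\big(26n-\tfrac{96}7u\big),
$$
$$
14N_6=56M_6-45\beta^2+(17n-40u)M_4-\tfrac{13}3n^3+\tfrac{11}3un^2+7u^2n,
$$
$$
\frac Hm=996M_6-\tfrac{8775}7\beta^2+\tfrac{2090n-8430u}7M_4-\tfrac{880}7n^3+\tfrac{1940}7un^2-312u^2n+438u^3,
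$$
$$
M_7=\tfrac{11n-9u}{42}R_5+\beta\big(\tfrac34M_4-\tfrac1{15}n^2+\tfrac{23}{20}un-\tfrac{183}{140}u^2\big),
$$
$$
N_7=\tfrac{5n+u}{28}R_5+\beta\big(\tfrac{15}8M_4+\tfrac{29}{60}n^2+\tfrac{233}{280}un-\tfrac{339}{280}u^2\big).
$$
The corresponding residues are
$$
\begin{aligned}
R_5&=-\beta\big(\tfrac{53}{1400}A+\tfrac{167}{100}G\big)-\frac J{10m},\\
R_6&=36M_6-\tfrac{387}7\beta^2+\tfrac{100n-330u}7M_4-\tfrac{200}{21}n^3+\tfrac{200}7un^2-30u^2n+18u^3,\\
R_7&=-\tfrac25(A+6G)R_5+\tfrac3{1400}\beta(A+14G)(A+266G).
\end{aligned} \tag{13}
$$
At $P$ we find $M_2=A/30-4G/5$, $N_0=N_2=0$, $N_3=-9\beta$ and
$$
R_5=2N_5=\frac J{5m}+\tfrac{36}{25}\beta(A+6G),\qquad R_7=24N_7=-\tfrac25(A+6G)R_5. \tag{14}
$$

### 4.1 Pattern (ii)

The sum of $R_5$ over $m=\pm1$ gives $A\beta=0$. If $A=0$, then $u$ and $n$ change sign with $m$, while $M_4$ does not. The sum of $R_6$ is then
$$
\tfrac27\big(36\cdot\tfrac{8775}{996}-387\big)\beta^2 ,
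$$
whose coefficient is nonzero. So $\beta=0$ in every case. The sum of $R_7$ now gives $gJ=0$, hence $J=0$.

When $\beta=J=0$, Eqs.(3) are also invariant under $N\to-N$. Consequently $M$ is even and $N$ is odd about every pole, and the poles differ by half-periods. Thus we have either four poles on a torus, or two poles with $\Lambda$ of rank one.

Let $y$ have simple poles with residues $\pm1$ at the poles $Q^\pm$ with $m=1$, and be odd about them. Define $\tilde y$ in the same way for $m=-1$. In rank one these functions are $\ell\coth\ell z$ and $\ell\tanh\ell z$. In both cases $\tilde y$ is a half-period translate of $y$, and each vanishes at the poles of the other. Hence $y\tilde y=b_0$ is a nonzero constant, and
$$
M=y^2-\tilde y^2+\mathrm{const},\qquad N=y^3+\delta y-\tilde y^3-\tilde\delta\tilde y .
$$
Write $y=z^{-1}+c_1z+\cdots$, and let a tilde mark the coefficients at $m=-1$. Expanding at the two poles $Q^+$, we obtain
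$$
u+\tilde u=4c_1,\qquad M_4=\tilde M_4,\qquad N_4-\tilde N_4=(n-\tilde n)(c_1+b_0).
$$
By Eq.(12), $315(M_4-\tilde M_4)=-\frac{49}{32}Ag$, so $A=0$. Then $c_1=0$, and Eq.(12) gives $N_4=\tilde N_4$. But $(n-\tilde n)b_0=-\frac75gb_0\ne0$. This excludes pattern (ii).

### 4.2 Pattern (iii)

By Eqs.(13) and (14), the first and third residue sums give
$$
J=-\beta\big(\tfrac{447}{40}\nu A+\tfrac{216}5g\big),\qquad \beta\,(A^2-1029\nu gA+756g^2)=0 .
$$
Suppose $\beta=0$, so that $J=0$. The symmetry $N\to-N$ and the uniqueness of the series at $P$ force $N\equiv0$. This is impossible at a pole $Q$.

Thus $\beta\ne0$. Rescaling $z$, we may take $g=\nu$, and then
$$
A^2+196A-144=0 .
$$
The second residue sum determines $H$, which enters it with coefficient $\nu/11$. After division by $\beta$, the last three sums are linear homogeneous equations for the vector $(1,C,\beta^2)$. It suffices to show that their determinant is nonzero, and we do this modulo 19.

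Let $\mathbb Z_{(19)}$ be the ring of rationals with denominator prime to 19. The numbers (11) are prime to 19 for $1\le j\le7$ and $j=9$. The coefficients with $j=8$ are not needed, because those with $j=1$ vanish. All the required quantities are therefore polynomials in $C$ and $\beta$ over $\mathbb Z_{(19)}[\nu,A]$.

Since $\nu$ is imaginary and $A$ is a real irrational, the field $\mathbb Q(\nu,A)$ has degree four. So $\nu\mapsto6$, $A\mapsto17$ defines a homomorphism from $\mathbb Z_{(19)}[\nu,A]$ to $\mathbb F_{19}$.

Below, $(c_0,c_1,c_2)$ stands for $c_0+c_1C+c_2\beta^2$, and trailing zeros may be omitted. We have $g\equiv6$, $J\equiv6\beta$ and $H\equiv(2,13,4)$. Eqs.(3) give the following table of $M_j;\,N_j;\,E_j$. Entries with odd $j$ have been divided by $\beta$.

| $j$ | $Q^+$, $m=1$ | $Q^+$, $m=-1$ | $P$ |
|---|---|---|---|
| 0 | 1; 1; 6 | 1; 1; 6 | 1; 0; 1 |
| 2 | 13; 9; 12 | 5; 6; 11 | 8; 0; 11 |
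| 3 | 1; 12; 18 | 1; 12; 18 | 0; 10; 0 |
| 4 | (14,12); (15,18); (2,8) | (16,12); (16,18); (5,8) | (7,13); 0; (5,18) |
| 5 | 8; 18; 11 | 10; 2; 17 | 0; 14; 0 |
| 6 | (16,9,13); (15,1,4); (6,0,9) | (13,14,12); (17,10,0); (1,13,17) | (5,2,10); 0; (10,7,13) |
| 7 | (13,9); (12,13); (11,3) | (17,9); (8,13); (17,3) | 0; 7; 0 |
| 9 | (0,15,0); (4,11,17); (0,9,15) | (3,8,11); (7,17,2); (2,3,10) | 0; (17,7,11); 0 |

For $f=\sum f_jz^{j-6}$, the residue of $fN'/m$ is $\sum_j(6-j)f_jN_{9-j}$. The next table lists the three remaining residues, divided by $\beta m^4$, $\beta m^3$ and $\beta m^3$ respectively. Its last column is half the sum over the five poles. The weights are $(1,1,\nu^4/2)\equiv(1,1,2)$ in the first row and $(1,-1,\nu^3/2)\equiv(1,-1,13)$ in the other two.

| | $Q^+$, $m=1$ | $Q^+$, $m=-1$ | $P$ | half sum |
|---|---|---|---|---|
| $M^3N'$ | (8,8,15) | (1,2,17) | (12,13,9) | (14,17,12) |
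| $M'^2N'/4$ | (18,0,12) | (14,6,0) | (14,17,9) | (15,6,15) |
| $MM''N'/2$ | (4,4,13) | (15,13,16) | (14,5,8) | (0,18,6) |

The determinant of the last column is $-1566\equiv11\pmod{19}$. The exact determinant is therefore nonzero, and pattern (iii) is excluded.

## 5. Completeness of the series of solutions

We return to the original normalization and treat the three remaining patterns.

**Pattern (i).** The function $N$ has no poles, so it is constant. The function $M$ has degree two on $\mathcal X$ and generates the even functions. Hence $E=\sigma M^2-S_1M+I$ with $\sigma=1/m$. From $N'=0$ and the derivative of Eq.(3a),
$$
\frac{U''}U=\frac{M''-2E}{2M}=2\sigma M-S_1 .
$$
The functions $U$, $U'$, $MU$ and $M^2U$ have different pole orders, so Eqs.(4) are necessary. We obtain family I.

**Pattern (iv).** Again $N$ is constant. It equals $-9\beta m$ for both signs of $m$, so $\beta=N=0$, and we may take $U$ real. Then $U$ is meromorphic and odd about the two poles $z_\pm$. Put $\varpi=z_+-z_-$, so that $2\varpi\in\Lambda$ and $U(z+2\varpi)=U(z)$.

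Let $\tilde U(z)=\pm U(z+\varpi)$, with the sign chosen so that $f=U+i\tilde U$ has a pole at $z_+$. The function $U^2+\tilde U^2$ has no poles, so it is a constant $2c_0$. This constant is real because $\bar\varpi\equiv\varpi$ modulo $\Lambda$. It is nonzero, since $\tilde U=\pm iU$ would give $U(z+2\varpi)=-U(z)$.

It follows that $f(z)f(z+\varpi)=\pm2ic_0$, so $f$ vanishes at $z_-$. Thus $f^2$ is an even function on $\mathcal X$ with a single double pole, and
$$
f'^2=\frac{f^4}{4m}+p_1f^2+p_0 ,
$$
where $m$ is the leading coefficient of $M$ at $z_+$.

On $\mathbb R$ the function $\tilde U$ is either real or purely imaginary. In the second case $f$ would be real and would have a pole at $\bar z_+\equiv z_-$, which is false. Hence $c_0>0$ and $f=\sqrt{2c_0}\,e^{i\chi}$ with $\chi$ real.

Since $m$ is imaginary, the equation for $f$ reads $\chi'^2=h_0+h_1\sin2\chi$ with $h_1\ne0$. Changing the sign of $\chi$ if necessary, we may take $h_1<0$. Then $\psi=\chi+\pi/4$ satisfies $\psi'^2=\ell^2(1-k^2\sin^2\psi)$, and
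$$
U=\sqrt{c_0}\,(\sin\psi+\cos\psi).
$$
Up to the symmetries, $U$ is a multiple of $W(\ell\xi)$. The functions $W$, $W''$, $W^3$ and $W^5$ are linearly independent, as one sees at the poles $z_\pm$. Comparison with Eq.(5) gives family II.

**Pattern (v).** If there is only one pole, then $\mathcal X$ is a sphere, and we let $y$ be a coordinate on $\mathcal X$ that is infinite at this pole. If there are two poles, we let $y$ be such a coordinate on the quotient of $\mathcal X$ by the reflection that exchanges them.

Normalize $y=z^{-1}+O(z)$ at $Q^+$. This determines $y$ uniquely, so $y$ is real on $\mathbb R$. By Lemma 2, the functions $M$, $N$, $E$ and $y'^2$ are polynomials in $y$ of degrees 2, 3, 4 and 4. The relations $M_1=N_1=0$, $M_3=\beta$ and $N_3=\frac52\beta$ put them exactly in the form (6). Since $M$ is bounded on $\mathbb R$, so is $y$. Section 2.3 then gives families III, IV and V.

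Conversely, Section 2 shows that all five families solve Eq.(1), and their intensities are meromorphic. This proves the Theorem. ∎

The members with nonperiodic intensity can now be read off.

**Corollary.** *The closed-form solitary waves of Eq.(1) are:*

- *the grey, black and sech solitons of family I;*
- *the kink $\tanh+\mathrm{sech}$ of family II;*
- *the chirped dark soliton $\tanh\cdot\,\mathrm{sech}^{-i\sqrt5}$ of family III;*
- *the chirped bright soliton $\mathrm{sech}^{1-i\sqrt5}$ of family IV.*

*Only the grey soliton moves. In particular, Eq.(1) has no moving bright soliton in closed form for any coefficients with $bcd\neq0$.*

Thus the moving soliton of Ref. [1] cannot be repaired by any other choice of phase or of algebroid intensity. The Theorem makes no statement about travelling waves whose intensity is not algebroid, or about stability.
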